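\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remarks}

\newcommand{\Sg}[1]{{\mathbf \Sigma}^0_{1+#1}}
\newcommand{\Pg}[1]{{\mathbf \Pi}^0_{1+#1}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\inr}{{\rm int}}
\newcommand{\supp}{{\rm supp}}

\begin{document}

\title[Filtrations on closed subspaces]{Filtrations on closed subspaces,\\ exact descriptive complexity, and\\ equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solecki proved that filtrations from a topology $\sigma$ to a stronger regular Baire topology $\tau$ reach $\tau$ by stage $\alpha$ if $\tau$ has a neighborhood basis in $\bigcup_{\xi<\alpha}\Pg{\xi}$ with respect to $\sigma$. We turn this theorem into an equivalence. For $\sigma$ metrizable, $\tau$ completely metrizable, and $\alpha$ countable, all filtrations on all $\tau$-closed subspaces terminate by stage $\alpha$ if and only if all separable $\tau$-closed subspaces have such a basis. We also improve his theorem on approximating equivalence relations by one Borel level, and show that the new bound is exact.
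\end{abstract}

\maketitle

\section{Introduction}

Filtrations were introduced by Solecki \cite{So1} as a framework for the increasing sequences of topologies that occur in descriptive set theory, for instance in \cite{Lo} and \cite{FS}. His main theorem bounds the length of a filtration from $\sigma$ to $\tau$ by the Borel complexity of $\tau$ with respect to $\sigma$. Our purpose is to show that the complexity can, in turn, be recovered from lengths of filtrations. The whole space does not carry enough information for this, but its closed subspaces do. The precise statements, and their relation to earlier work, are described in Section~\ref{Su:res}.

\subsection{Basic notions and notation}

{\em Throughout, $\sigma\subseteq\tau$ are topologies on a set $X$, and $\sigma$ is metrizable.}

Closure and interior are denoted by $\cl$ and $\inr$, with the topology as a subscript. For $Y\subseteq X$, the subspace topologies are $\sigma|Y$ and $\tau|Y$, and $\inr^Y$ is the interior in $\tau|Y$. Borel classes always refer to $\sigma$, or to $\sigma|Y$ when we work in $Y$. Meagerness and separability refer to $\tau$, or to $\tau|Y$. Recall that, for $0<\xi<\omega_1$, the class $\Sg{\xi}$ consists of the countable unions of sets from $\bigcup_{\gamma<\xi}\Pg{\gamma}$. A set $P$ {\bf separates $A$ from $B$} if $A\subseteq P$ and $P\cap B=\emptyset$.

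Neighborhoods are not required to be open. An {\bf $\alpha$-basis} of $\tau$ is a neighborhood basis of $\tau$ consisting of sets in
\[
\bigcup_{\xi<\alpha}\Pg{\xi}.
\]

\subsection{Filtrations}

The following notions come from \cite{So1}. A {\bf filtration from $\sigma$ to $\tau$} is a transfinite sequence of topologies
\[
\sigma=\tau_0\subseteq\tau_1\subseteq\cdots\subseteq\tau_\xi\subseteq\cdots\subseteq\tau
\]
such that $\inr_\tau(F)$ is $\tau_\xi$-open whenever $F$ is $\tau_\gamma$-closed and $\gamma<\xi$.

The {\bf slowest filtration} starts with $(\sigma,\tau)_0=\sigma$. For $\xi>0$, the topology $(\sigma,\tau)_\xi$ has as a basis the sets $U\cap\inr_\tau(F)$, where $U$ is open and $F$ is closed in $(\sigma,\tau)_\gamma$ for some $\gamma<\xi$. By \cite[Proposition~2.2]{So1}, this is a filtration, and $(\sigma,\tau)_\xi\subseteq\tau_\xi$ for every filtration $(\tau_\xi)_\xi$ from $\sigma$ to $\tau$.

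For $Y\subseteq X$, put
\[
(\sigma,\tau)^Y_\xi=(\sigma|Y,\tau|Y)_\xi,
\]
and write $\cl^Y_\xi$ for the closure in this topology. We omit the superscript if $Y=X$. In general, $(\sigma,\tau)^Y_\xi$ is not the restriction of $(\sigma,\tau)_\xi$ to $Y$.

\subsection{Results}\label{Su:res}

Suppose that $\tau$ is regular and Baire and has an $\alpha$-basis, with $\alpha\leq\omega_1$. By \cite[Theorem~4.1]{So1}, $\tau_\alpha=\tau$ for every filtration in which $\tau_\xi$ is metrizable for $\xi<\alpha$ and $\tau_\alpha$ is Baire. In \cite[Theorem~3.1]{So2}, Solecki removed all assumptions on the topologies $\tau_\xi$, relaxed regularity to semiregularity, and extended the theorem to $\kappa$-Borel sets and $\kappa$-Baire topologies. He also proved a companion result for the additive classes \cite[Theorem~3.3]{So2}. All these theorems give sufficient conditions only.

Our main result, Theorem~\ref{T:main}, gives a necessary and sufficient condition. For completely metrizable $\tau$ and countable $\alpha$, all filtrations on all $\tau$-closed subspaces terminate by stage $\alpha$ precisely when all separable $\tau$-closed subspaces have $\alpha$-bases. Thus the hypothesis of Solecki's theorem needs to be checked only on separable subspaces, and in this form it is necessary. For Polish $\tau$, his bound is the exact hereditary bound for every single pair $\sigma\subseteq\tau$. Theorem~\ref{T:add} is the corresponding converse for the additive classes. Proposition~\ref{P:ex} shows that one can omit neither the passage to subspaces, nor the word ``separable,'' nor countability of $\alpha$. We do not obtain a converse of this kind for all regular Baire topologies, as completeness is used in the proof.

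In Section~\ref{S:eqr}, we consider the approximations $E_\xi$ to an equivalence relation $E$ from \cite[Section~5]{So1}. There, $E=E_\xi$ is obtained for equivalence classes in $\Pg{\xi}$ and completely metrizable filtrations. We obtain it for classes in $\Pg{\xi+1}$, with only $\sigma$ completely metrizable (Theorem~\ref{T:eq}), and we show that this is the exact class (Theorem~\ref{T:eqc}).

The converses rest on a dichotomy for Borel separation, Theorem~\ref{T:dich}. Witnessing non-separation by Baire category is an idea going back to Louveau \cite{Lo}. It also underlies M\'atrai's topological Hurewicz tests \cite{Ma}, which are related to the theorem of Louveau and Saint Raymond \cite{LS}, and the work of Day and Marks on the decomposability conjecture. In those arguments, one chooses a finer topology suited to the problem. Here $\tau$ is prescribed, and we may only pass to a closed subspace. For Polishable subgroups, exact relations between Borel class and the length of a canonical approximation are due to Farah and Solecki \cite[Theorem~3.1]{FS} and Lupini \cite{Lu}. The relations $\leq_\gamma$ of Section~\ref{S:dich} are modeled on the back-and-forth relations of computable structure theory \cite{AK}.

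\section{The slowest filtration on subspaces}\label{S:slf}

We collect four lemmas. The first one simplifies the description of the slowest filtration.

\begin{lemma}\label{L:bas}
Let $\alpha>0$.
\begin{enumerate}
\item[(i)] The sets $\inr_\tau(F)$, with $F$ closed in $(\sigma,\tau)_\xi$ for some $\xi<\alpha$, form a basis of $(\sigma,\tau)_\alpha$.
\item[(ii)] $(\sigma,\tau)_\alpha=\tau$ if and only if, for all $x\in V\in\tau$, there are $\xi<\alpha$ and $W$ with $x\in W\in\tau$ and $\inr_\tau(\cl_\xi(W))\subseteq V$.
\item[(iii)] If $G$ is $\tau$-open, then $(\sigma,\tau)^G_\alpha=(\sigma,\tau)_\alpha|G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) These sets are closed under finite intersections, so they form a basis of a topology $t_\alpha\subseteq(\sigma,\tau)_\alpha$. Regularity of $\sigma$ gives $\sigma\subseteq t_\alpha$. By induction, $(\sigma,\tau)_\xi=t_\xi\subseteq t_\alpha$ for $0<\xi<\alpha$. So $t_\alpha$ contains the basis defining $(\sigma,\tau)_\alpha$.

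(ii) The set $\inr_\tau(\cl_\xi(W))$ is $(\sigma,\tau)_\alpha$-open and includes $W$, which gives one implication. For the other, take $W=\inr_\tau(F)$ as in (i) with $x\in W\subseteq V$.

(iii) This follows by induction from (i) and $\inr^G(F\cap G)=\inr_\tau(F)\cap G$.
\end{proof}

The next lemma is our tool for showing that a filtration is slow.

\begin{lemma}\label{L:bf}
Let $Y\subseteq X$. Let $\mathcal R$ be a set of triples $(U,V,\gamma)$, with $U,V\in\tau|Y$ and $\gamma$ an ordinal, such that each $(U,V,\gamma)\in\mathcal R$ has the following properties.
\begin{enumerate}
\item[(a)] If $\gamma=0$, then $U\subseteq\cl_\sigma(V)$.
\item[(b)] If $\delta<\gamma$ and $U_0\subseteq U$ is non-empty and $\tau|Y$-open, then there is $(V',U',\delta)\in\mathcal R$ with $\emptyset\neq V'\subseteq V$ and $U'\subseteq U_0$.
\end{enumerate}
Then $U\subseteq\cl^Y_\gamma(V)$ for all $(U,V,\gamma)\in\mathcal R$.
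\end{lemma}

\begin{proof}
We use induction on $\gamma$, the case $\gamma=0$ being (a). Let $F$ be $(\sigma,\tau)^Y_\delta$-closed, $\delta<\gamma$, and suppose that $U_0=U\cap\inr^Y(F)$ is non-empty. By Lemma~\ref{L:bas}(i), it is enough to see that $V$ meets $\inr^Y(F)$. Take $(V',U',\delta)$ as in (b). By induction, $V'\subseteq\cl^Y_\delta(U')\subseteq F$. Hence $\emptyset\neq V'\subseteq V\cap\inr^Y(F)$.
\end{proof}

\begin{lemma}\label{L:sep}
Assume $\tau$ is metrizable. Let $\alpha<\omega_1$, let $x\in X$, and let $\mathcal U_0\subseteq\tau$ be countable. There is a separable $\tau$-closed set $Y\ni x$ that meets every non-empty set in $\mathcal U_0$ and is such that, for $U,V\in\mathcal U_0$ and $\gamma<\alpha$,
\[
U\subseteq\cl_\gamma(V)\ \hbox{ implies }\ U\cap Y\subseteq\cl^Y_\gamma(V\cap Y).
\]
\end{lemma}

\begin{proof}
Fix a metric for $\tau$. Closing off in $\omega$ steps, we find a countable set $Q\ni x$ and a countable family $\mathcal U$, with $\mathcal U_0\subseteq\mathcal U\subseteq\tau$, such that
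\begin{enumerate}
\item[---] $\mathcal U$ contains all open balls with center in $Q$ and rational radius;
\item[---] every non-empty set in $\mathcal U$ meets $Q$;
\item[---] $V\cap\inr_\tau(\cl_\delta(U))\in\mathcal U$ for $U,V\in\mathcal U$ and $\delta<\alpha$;
\item[---] $Q\cap\cl_\sigma(V)\subseteq\cl_\sigma(V\cap Q)$ for $V\in\mathcal U$.
\end{enumerate}
The last point can be arranged because $\sigma$ is metrizable. Put $Y=\cl_\tau(Q)$. We apply Lemma~\ref{L:bf} to the triples $(U\cap Y,V\cap Y,\gamma)$ with $U,V\in\mathcal U$, $\gamma<\alpha$, and $U\subseteq\cl_\gamma(V)$.

If $\gamma=0$, then $U\cap Y\subseteq\cl_\tau(U\cap Q)\subseteq\cl_\sigma(V\cap Q)$, so (a) holds. Given $\delta$ and $U_0$ as in (b), choose a non-empty ball $U'\in\mathcal U$ with $U'\subseteq U$ and $U'\cap Y\subseteq U_0$. The set $\inr_\tau(\cl_\delta(U'))$ is $(\sigma,\tau)_\gamma$-open and meets $U$, so it meets $V$. Its intersection $V'$ with $V$ is in $\mathcal U$, hence meets $Y$, and $V'\subseteq\cl_\delta(U')$. This proves (b).
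\end{proof}

Given a filtration $(\tau_\xi)_\xi$ from $\sigma$ to $\tau$, let $\mathcal N_\xi$ consist of the sets that can be covered by countably many sets of the form
\[
F\setminus\inr_\tau(F),\ \hbox{ with $F$ being $\tau_\gamma$-closed for some $\gamma<\xi$}.
\]
In particular, $\mathcal N_0=\{\emptyset\}$. All sets in $\mathcal N_\xi$ are meager. The lemma below is a variant of \cite[Lemma~4.8]{So1} and \cite[Lemma~4.2]{So2}.

\begin{lemma}\label{L:app}
For each $S\in\Sg{\xi}$, there is a $\tau_\xi$-open set $O$ with $S\triangle O\in\mathcal N_\xi$.
\end{lemma}

\begin{proof}
For $\xi=0$, take $O=S$. For $\xi>0$, write $S=\bigcup_nP_n$ with $P_n\in\Pg{\gamma_n}$, $\gamma_n<\xi$. The inductive assumption, applied to $X\setminus P_n$, gives $\tau_{\gamma_n}$-closed sets $F_n$ with $P_n\triangle F_n\in\mathcal N_{\gamma_n}$. Take $O=\bigcup_n\inr_\tau(F_n)$.
\end{proof}

\section{Borel separation and the slowest filtration}\label{S:dich}

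\begin{theorem}\label{T:dich}
Assume $\tau$ is Polish. Let $\xi<\omega_1$, and let $A,B$ be disjoint $\tau$-closed sets. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] Some $\Pg{\xi}$ set separates $A$ from $B$.
\item[(ii)] There is a $\tau$-closed set $Y\subseteq A\cup B$ such that $\emptyset\neq Y\cap B\subseteq\cl^Y_\xi(Y\cap A)$.
\end{enumerate}
\end{theorem}

For the rest of this section, fix a complete metric $d$ for $\tau$ and a metric $\varrho$ for $\sigma$. Balls, diameters, and distances refer to $d$.

By an {\bf ideal} we mean a family of subsets of $X$ that contains $\emptyset$, does not contain $X$, and is closed under subsets and countable unions. The {\bf support} $\supp(I)$ of an ideal $I$ is the complement of the union of all $\tau$-open sets in $I$. This union is in $I$ by separability, so $\supp(I)$ is a non-empty $\tau$-closed set. For $C\notin I$, let
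\[
I|C=\{N\subseteq X\mid N\cap C\in I\}.
\]
This is an ideal including $I$, with support included in $\supp(I)\cap\cl_\tau(C)$. In particular, $I$ can be enlarged so that its support lies in any given ball around any given point of $\supp(I)$.

For ideals $I,J$ and $\gamma<\omega_1$, write
\[
J\leq_\gamma I\ \hbox{ if }\ I\cap\Sg{\gamma}\subseteq J.
\]

\begin{lemma}\label{L:ide}
Assume $J\leq_\gamma I$.
\begin{enumerate}
\item[(i)] $\supp(J)\subseteq\cl_\sigma(\supp(I))$.
\item[(ii)] For each $\delta<\gamma$, there is an ideal $I'\supseteq I$ with $I'\leq_\delta J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $X\setminus\cl_\sigma(\supp(I))$ is $\sigma$-open and in $I$, so it is in $J$.

(ii) Let $I'$ consist of the subsets of the sets $N\cup S$, with $N\in I$ and $S\in J\cap\Sg{\delta}$. We only need to check that $X\notin I'$. If $X=N\cup S$, then $X\setminus S$ is in $I\cap\Pg{\delta}$, which is included in $I\cap\Sg{\gamma}\subseteq J$. So $X\in J$, a contradiction.
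\end{proof}

The set $Y$ will be assembled from pieces obtained by repeated use of Lemma~\ref{L:ide}(ii). The difficulty is that each piece must end up relatively $\tau$-open in $Y$, so it has to stay away from the other pieces. The following strengthening of $\leq_\gamma$ makes this possible.

For $\epsilon>0$, write $J\leq^\epsilon_\gamma I$ if, for each finite, possibly empty, union $D$ of open balls of radius $\epsilon$,
\[
S\in\Sg{\gamma}\hbox{ and }S\setminus D\in I\ \hbox{ imply }\ S\in J.
\]
Taking $S=X$, we see that then $X\setminus D\notin I$, and so $J\leq_\gamma I|(X\setminus D)$. Both $J\leq_\gamma I$ and $J\leq_\gamma^\epsilon I$ persist when $J$ is enlarged.

\begin{lemma}\label{L:rob}
Assume that $J\leq_\gamma I$ and that $I$ and $J$ have disjoint supports. Then $J'\leq^\epsilon_\gamma I'$ for some ideals $I'\supseteq I$, $J'\supseteq J$ and some $\epsilon>0$.
\end{lemma}

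\begin{proof}
Suppose not. We construct increasing sequences of ideals $(I_n)$ and $(J_n)$, starting with $I_0=I$ and $J_0=J$, such that $J_n\leq_\gamma I_n$ and the diameters of the supports of $I_n$ and $J_n$ tend to $0$.

Given $I_n$ and $J_n$, the relation $J_n\leq_\gamma^\epsilon I_n$ fails for $\epsilon=2^{-n}$. So there are open balls $D_i$, $i<k$, of radius $2^{-n}$ and a set $S\in\Sg{\gamma}$ with
\[
S\setminus\bigcup_{i<k}D_i\in I_n\ \hbox{ and }\ S\notin J_n.
\]
Let $J^i$ consist of the subsets of the sets $N\cup T$, where $N\in J_n$, $T\in\Sg{\gamma}$, and $T\cap D_i\in I_n$.

We claim that $X\notin J^i$ for some $i<k$. Otherwise, there are $T_i\in\Sg{\gamma}$ with $T_i\cap D_i\in I_n$ and $X\setminus T_i\in J_n$. The set $S\cap\bigcap_{i<k}T_i$ is then in $I_n\cap\Sg{\gamma}$, hence in $J_n$. It follows that $S\in J_n$, which is false.

For $i$ as in the claim, $J^i$ is an ideal, $D_i\notin I_n$, and $J^i\leq_\gamma I_n|D_i$. Put $I_{n+1}=I_n|D_i$, and let $J_{n+1}\supseteq J^i$ have support of diameter at most $2^{-n}$. This finishes the construction.

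By completeness, the supports of $I_n$ and $J_n$ shrink to points $a\in\supp(I)$ and $b\in\supp(J)$, respectively. By Lemma~\ref{L:ide}(i), $b\in\cl_\sigma(\supp(I_n))$ for all $n$. Every $\sigma$-neighborhood of $a$ includes $\supp(I_n)$ for large $n$. Thus $a=b$, although the supports of $I$ and $J$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dich}]
Suppose that (i) and (ii) both hold. Then $Y\cap B$ is $\Sg{\xi}$ in $Y$. By Lemma~\ref{L:app}, it differs from a $(\sigma,\tau)^Y_\xi$-open set $O$ by a set meager in $Y$. The sets $Y\cap A$ and $Y\cap B$ are open in the Baire topology $\tau|Y$. So $O$ misses $A$ and meets $B$, contrary to (ii).

Assume now that (i) fails; in particular, $A\neq\emptyset$. Let $I$ consist of the sets disjoint from $A$. Let $J$ consist of the sets $N$ for which $N\cap B$ is included in a $\Sg{\xi}$ set disjoint from $A$. The failure of (i) says that $X\notin J$. So $I$ and $J$ are ideals, $J\leq_\xi I$, $\supp(I)\subseteq A$, and $\supp(J)\subseteq B$. By Lemma~\ref{L:rob}, we can enlarge them to ideals $I_a$ and $I_b$ with $I_b\leq^{\epsilon_a}_\xi I_a$ for some $\epsilon_a>0$. We may assume that the support of $I_b$ has diameter at most $1$.

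\smallskip
\noindent{\em The construction.}
We build two trees, with roots $a$ and $b$, adding finitely many nodes at each step. We write $u\succeq s$ if $u$ is $s$ or a descendant of $s$. When a node $t$ is created, it receives an ideal $I_t$ including the ideal of its parent. We put $C_t=\supp(I_t)$ and fix a point $z_t\in C_t$. So $C_t\subseteq A$ if $t\succeq a$, and $C_t\subseteq B$ if $t\succeq b$. Each node is declared either {\bf plain} or {\bf branching}, and a branching node $t$ also receives a number $\epsilon_t>0$. Finally, some triples $(s,t,\gamma)$, with $s,t$ nodes and $\gamma\leq\xi$, are declared {\bf links}. The following conditions will hold after each step.
\begin{enumerate}
\item A plain node has at most one child. A branching node has at least one child, and all its children are plain.
\item If $t$ is plain and has height $n$, then $C_t$ has diameter at most $2^{-n}$.
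\item If $t$ is branching, then the sets $C_u$, for children $u$ of $t$, have diameter at most $\epsilon_t/2$ and are at distance at least $\epsilon_t/2$ from each other.
\item If $(s,t,\gamma)$ is a link, then $s$ and $t$ are in different trees, $t$ is branching, and $I_s\leq^{\epsilon_t}_\gamma I_t$.
\end{enumerate}
The diameter bounds in (2) and (3) can always be met by enlarging the ideal of the plain node being created, and we do so without further mention. At the start, $a$ is branching and has one plain child, $b$ is plain, and $(b,a,\xi)$ is the only link.

At a given step, for a branching node $t$, let $D_t$ be the union of the open balls of radius $\epsilon_t$ around the points $z_u$, for the present children $u$ of $t$. If $(s,t,\gamma)$ is a link and $v\succeq s$, then (4) gives
\begin{equation}\label{E:res}
I_v\leq_\gamma I_t|(X\setminus D_t).
\end{equation}
A new child of $t$ whose ideal includes $I_t|(X\setminus D_t)$ has support disjoint from $D_t$, so it satisfies the distance requirement in (3).

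Each step performs one task of the following three kinds.

(T1) {\em Given a node $u$, make sure that it has a child.} If it has none, add a plain child.

(T2) {\em Given a link $(s,t,0)$, a node $u\succeq s$, and $k\geq1$, add a child $s'$ of $t$ such that $\varrho(y,z_u)<1/k$ for all $y\in C_{s'}$.} By \eqref{E:res} and Lemma~\ref{L:ide}(i), the support of $I_t|(X\setminus D_t)$ contains a point $w$ with $\varrho(w,z_u)<1/k$. Restrict this ideal to a sufficiently small ball around $w$, and assign the result to a new plain child $s'$ of $t$.

(T3) {\em Given a link $(s,t,\gamma)$, a node $u\succeq s$, and $\delta<\gamma$, create a link $(s',t',\delta)$ with $s'$ a child of $t$ and $t'\succeq u$.} Choose a node $v\succeq u$ that has no children yet. It is plain by (1). By \eqref{E:res} and Lemma~\ref{L:ide}(ii), there is $I'\supseteq I_t|(X\setminus D_t)$ with $I'\leq_\delta I_v$. The supports of $I'$ and $I_v$ are disjoint, since $t$ and $v$ are in different trees. Lemma~\ref{L:rob} gives $I''\supseteq I'$, $J''\supseteq I_v$, and $\eta>0$ with $I''\leq^\eta_\delta J''$. Add a plain child $s'$ of $t$ with the ideal $I''$. Add a branching child $t'$ of $v$ with the ideal $J''$ and $\epsilon_{t'}=\eta$, and give $t'$ one plain child. Declare $(s',t',\delta)$ a link.

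These operations preserve (1)--(4). Only countably many tasks arise at each step, and a task can be performed at any later step. So we can arrange that every task is eventually performed.

\smallskip
\noindent{\em The verification.}
By (1), (3), and induction on $n$, the sets $C_t$ with $t$ of height $n$ form a $\tau$-discrete family of $\tau$-closed sets. Therefore,
\[
Y=\bigcap_n\bigcup\{C_t\mid t\hbox{ has height }n\}
\]
is $\tau$-closed, and each set $Y_t=Y\cap C_t$ is $\tau|Y$-open. Every infinite branch contains infinitely many plain nodes, so the diameters of the sets $C_t$ along it tend to $0$. By (T1) and completeness, each $Y_t$ is non-empty. Each $y\in Y$ determines a unique infinite branch, and the sets $Y_t$ along it form a basis of $\tau|Y$ at $y$.

We check that the triples $(Y_s,Y_t,\gamma)$, for links $(s,t,\gamma)$, satisfy the assumptions of Lemma~\ref{L:bf}. Let $(s,t,0)$ be a link. By (T2), $z_u\in\cl_\sigma(Y_t)$ for all $u\succeq s$. Each $y\in Y_s$ is the $\tau$-limit of the points $z_u$ along its branch, so $y\in\cl_\sigma(Y_t)$. This is (a). Condition (b) follows from (T3), since every non-empty $\tau|Y$-open subset of $Y_s$ includes $Y_u$ for some $u\succeq s$.

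Applying the lemma to the link $(b,a,\xi)$, we get $Y_b\subseteq\cl^Y_\xi(Y_a)$. As $Y\subseteq A\cup B$, $Y_a=Y\cap A$, and $Y_b=Y\cap B$, we have (ii).
\end{proof}

\section{Stabilization on closed subspaces and descriptive complexity}\label{S:main}

\begin{theorem}\label{T:main}
Let $\sigma\subseteq\tau$ be topologies, with $\sigma$ metrizable and $\tau$ completely metrizable. For $0<\alpha<\omega_1$, the following are equivalent.
\begin{enumerate}
\item[(i)] For each $\tau$-closed set $Y$, every filtration $(\tau_\xi)_{\xi\leq\alpha}$ from $\sigma|Y$ to $\tau|Y$ has $\tau_\alpha=\tau|Y$.
\item[(ii)] For each separable $\tau$-closed set $Y$, the topology $\tau|Y$ has a neighborhood basis consisting of sets in $\bigcup_{\xi<\alpha}\Pg{\xi}$ with respect to $\sigma|Y$.
\end{enumerate}
In particular, if $\tau$ is Polish, then {\rm (i)} holds if and only if $\tau$ has an $\alpha$-basis.
\end{theorem}

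\begin{remark}
{\bf 1.} Condition (i) says that $(\sigma,\tau)^Y_\alpha=\tau|Y$ for all $\tau$-closed $Y$.

{\bf 2.} If $\tau$ is Polish, then $\tau$-open sets are Borel with respect to $\sigma$ by the Lusin--Souslin theorem \cite[Theorem~15.1]{Ke}. So $\tau$ has an $\alpha$-basis for some countable $\alpha>0$. The theorem identifies the least such $\alpha$ as the supremum of the lengths of the slowest filtrations on $\tau$-closed subspaces, lengths being counted as at least $1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Both conditions pass to $\tau$-closed subspaces, and the trace of an $\alpha$-basis on a subspace is an $\alpha$-basis. The last assertion therefore follows from the equivalence.

(ii)$\Rightarrow$(i). It suffices to prove $(\sigma,\tau)_\alpha=\tau$, for which we use Lemma~\ref{L:bas}(ii). Let $x\in V\in\tau$. Choose $V_0\in\tau$ with $x\in V_0$ and $\cl_\tau(V_0)\subseteq V$, and let $(W_n)$ be an open basis of $\tau$ at $x$. For $n\in\mathbb N$ and $\xi<\alpha$, put
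\[
U_{n,\xi}=\inr_\tau(\cl_\xi(W_n))\setminus\cl_\tau(V_0).
\]
We need to show that one of these sets is empty. Let $Y$ be given by Lemma~\ref{L:sep} for $x$ and the family of all $W_n$ and $U_{n,\xi}$. By (ii), there are $n$, $\xi<\alpha$, and a set $P$ that is $\Pg{\xi}$ in $Y$ with
\[
W_n\cap Y\subseteq P\subseteq V_0.
\]
By Lemma~\ref{L:app}, there is a $(\sigma,\tau)^Y_\xi$-closed set $F$ with $F\triangle P$ meager in $Y$. Since $\tau|Y$ is Baire, $W_n\cap Y\subseteq F$. The choice of $Y$ now gives $U_{n,\xi}\cap Y\subseteq F$. So the $\tau|Y$-open set $U_{n,\xi}\cap Y$ lies in $F\setminus P$, and hence is empty. By the choice of $Y$ again, $U_{n,\xi}=\emptyset$.

(i)$\Rightarrow$(ii). We may assume that $\tau$ is Polish, and we show that it has an $\alpha$-basis. Suppose not, and fix $x\in V\in\tau$ such that no $\tau$-neighborhood of $x$ included in $V$ is in $\bigcup_{\xi<\alpha}\Pg{\xi}$. Put $B=X\setminus V$. Fix a metric $\varrho$ for $\sigma$, and let
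\[
L(r)=\{y\mid\varrho(x,y)\leq r\}.
\]
Let $(\xi_n)$ list the ordinals below $\alpha$, each one infinitely often.

We define numbers $r_n>0$ and $\tau$-closed sets $A_n$ and $Y_n$, starting with $r_0=1$. Given $r_n$, choose a $\tau$-closed $\tau$-neighborhood $A_n\subseteq V\cap L(r_n/2)$ of $x$ whose diameter in a fixed metric for $\tau$ is at most $2^{-n}$. No $\Pg{\xi_n}$ set separates $A_n$ from $B$. For $k\geq1$, put
\[
K_k=\{y\mid 1/k\leq\varrho(x,y)\leq r_n/2\}.
\]
If, for every $k$, some $P_k\in\Pg{\xi_n}$ separated $A_n\cap K_k$ from $B\cap K_k$, then, since $x\notin B$, the $\Pg{\xi_n}$ set
\[
L(r_n/2)\cap\bigcap_k\bigl(P_k\cup L(1/k)\bigr)
\]
would separate $A_n$ from $B$. So we can fix $k$ for which there is no such $P_k$. Theorem~\ref{T:dich} gives a $\tau$-closed set $Y_n\subseteq(A_n\cup B)\cap K_k$ with
\begin{equation}\label{E:yn}
\emptyset\neq Y_n\cap B\subseteq\cl^{Y_n}_{\xi_n}(Y_n\cap A_n).
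\end{equation}
Put $r_{n+1}=1/k$. Since $K_k\neq\emptyset$, we have $r_{n+1}\leq r_n/2$.

The set
\[
Y=\{x\}\cup\bigcup_nY_n=\bigcap_n\Bigl(L(r_n)\cup\bigcup_{m<n}Y_m\Bigr)
\]
is $\tau$-closed. Each $Y_n$ is $\tau|Y$-open, being the set of $y\in Y$ with $r_{n+1}/2<\varrho(x,y)<r_n$. Hence $Y_n\cap B=Y_n\setminus A_n$ is $\tau|Y$-open as well.

Let $x\in W\in\tau|Y$ and $\xi<\alpha$. Choose $n$ with $\xi_n=\xi$ and $A_n\cap Y\subseteq W$. By \eqref{E:yn} and Lemma~\ref{L:bas}(iii), $Y_n\cap B\subseteq\cl^Y_\xi(W)$. Thus $\inr^Y(\cl^Y_\xi(W))$ is not included in $V$. By Lemma~\ref{L:bas}(ii), $(\sigma,\tau)^Y_\alpha\neq\tau|Y$, contradicting (i).
\end{proof}

Next we treat the additive classes. The result is in the spirit of Baire's characterization of functions of the first class by their restrictions to closed sets. The implication (i)$\Rightarrow$(ii) is a case of \cite[Corollary~3.6]{So2}.

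\begin{theorem}\label{T:add}
Assume $\tau$ is Polish, and let $\xi<\omega_1$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every $\tau$-open set is $\Sg{\xi}$ with respect to $\sigma$.
\item[(ii)] For each $\tau$-closed set $Y$, every non-empty $\tau|Y$-open set includes a non-empty $(\sigma,\tau)^Y_\xi$-open set.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $W\in\tau|Y$ be non-empty. Choose a non-empty $W'\in\tau|Y$ with $\cl_\tau(W')\subseteq W$. By Lemma~\ref{L:app}, $W'$ differs from a $(\sigma,\tau)^Y_\xi$-open set $O$ by a set meager in $Y$. Since $\tau|Y$ is Baire, $\emptyset\neq O\subseteq\cl_\tau(W')\subseteq W$.

Conversely, let $V\in\tau$ not be $\Sg{\xi}$. Write $V=\bigcup_nB_n$ with $B_n$ $\tau$-closed, and put $A=X\setminus V$. For some $n$, no $\Pg{\xi}$ set separates $A$ from $B_n$, since otherwise $A$ would be the intersection of the separating sets. Let $Y$ be given by Theorem~\ref{T:dich} for $A$ and $B_n$. The non-empty $\tau|Y$-open set $Y\cap B_n$ includes no non-empty $(\sigma,\tau)^Y_\xi$-open set.
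\end{proof}

We now show that the form of Theorem~\ref{T:main} is forced. In connection with point (iii) below, note that condition (ii) of the theorem always holds for $\alpha=\omega_1$, by Remark~2.

\begin{proposition}\label{P:ex}
\begin{enumerate}
\item[(i)] For each $\alpha<\omega_1$, there are Polish topologies $\sigma\subseteq\tau$ such that $(\sigma,\tau)_1=\tau$ and $\tau$ has no $\alpha$-basis.
\item[(ii)] There are $\sigma,\tau$ satisfying the assumptions and both conditions of Theorem~\ref{T:main} with $\alpha=2$ such that $\tau$ has no neighborhood basis of Borel sets.
\item[(iii)] There are a metrizable $\sigma$ and a completely metrizable $\tau\supseteq\sigma$ such that $(\sigma,\tau)_{\omega_1}\neq\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use two standard facts: the Borel hierarchy on $2^{\mathbb N}$ does not collapse, and each Borel set is clopen in some finer Polish topology \cite[Theorems~22.4 and~13.1]{Ke}.

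(i) Take Polish topologies $\sigma'\subseteq\tau'$ on $2^{\mathbb N}$ such that some $\tau'$-open set is not $\Sg{\alpha}$ with respect to $\sigma'$. By the Lindel\"of property, $\tau'$ has no $\alpha$-basis. Let $(q_n)_{n\geq1}$ be a sequence all of whose tails are $\tau'$-dense. Put
\[
D=\{(q_n,1/n)\mid n\geq1\}\ \hbox{ and }\ X=(2^{\mathbb N}\times\{0\})\cup D.
\]
Let $\sigma$ and $\tau$ be induced on $X$ by the products of $\sigma'$ and $\tau'$ with the real line. They are Polish, as $X$ is closed in both products, and $\tau$ has no $\alpha$-basis. The set $D$ is $\tau$-dense and consists of $\sigma$-isolated points. So, for $W\in\tau$, the set $F=X\setminus(D\setminus W)$ is $\sigma$-closed, and $W\subseteq\inr_\tau(F)\subseteq\cl_\tau(W)$. By regularity, $(\sigma,\tau)_1=\tau$.

(ii) Let $\sigma$ be the usual topology on $[0,1]$. Choose $H\subseteq(0,1]$ such that $H\cap(0,r)$ is not Borel for any $r>0$. Put $w(y)=y$ for $y\in H\cup\{0\}$ and $w(y)=1$ for all other $y$. Let $\tau$ be given by the complete metric $d(y,z)=w(y)+w(z)$, for $y\neq z$. No $\tau$-neighborhood of $0$ included in $H\cup\{0\}$ is Borel. On the other hand, all points other than $0$ are $\tau$-isolated. So separable subspaces are countable, and all their subsets are relatively ${\mathbf\Pi}^0_2$.

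(iii) For each $\eta<\omega_1$, apply Theorem~\ref{T:dich} to a clopen set of a finer Polish topology that is not $\Pg{\eta}$, and to its complement. We get a space $Y_\eta$, with a metrizable and a finer Polish topology, partitioned into sets $A_\eta$ and $B_\eta$ that are clopen in the finer one and satisfy $\emptyset\neq B_\eta\subseteq\cl^{Y_\eta}_\eta(A_\eta)$. Let $X$ be the disjoint sum of copies $Y_{n,\eta}$ of $Y_\eta$, for $n\in\mathbb N$ and $\eta<\omega_1$, with one point $x$ adjoined. The basic neighborhoods of $x$ in $\sigma$ and $\tau$ are, respectively,
\[
\{x\}\cup\bigcup_{n\geq k,\,\eta}Y_{n,\eta}\ \hbox{ and }\ W_k=\{x\}\cup\bigcup_{n\geq k,\,\eta}A_{n,\eta}.
\]
Metrics are obtained as in (ii). For $\tau$, give $A_{n,\eta}$ weight $2^{-n}$, $B_{n,\eta}$ weight $1$, and $x$ weight $0$. Use on each piece a complete metric bounded by its weight, and add the weights for points in different pieces. The resulting metric is complete. For $\sigma$, proceed in the same way with the pieces $Y_{n,\eta}$ of weight $2^{-n}$. By Lemma~\ref{L:bas}(iii), $B_{k,\xi}\subseteq\inr_\tau(\cl_\xi(W_k))$ for all $k$ and $\xi<\omega_1$. Now apply Lemma~\ref{L:bas}(ii) with $V=W_0$.
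\end{proof}

The reason for Proposition~\ref{P:ex}(i) is that the slowest filtration on $X$ alone measures complexity only modulo meager sets.

\begin{proposition}\label{P:ccc}
Assume $\tau$ is regular, Baire, and satisfies the countable chain condition. For $0<\alpha\leq\omega_1$, we have $(\sigma,\tau)_\alpha=\tau$ if and only if $\tau$ has a neighborhood basis consisting of sets that differ by meager sets from sets in $\bigcup_{\xi<\alpha}\Pg{\xi}$.
\end{proposition}

\begin{proof}
Let $A$ differ by a meager set from a $\Pg{\xi}$ set, $\xi<\alpha$. By Lemma~\ref{L:app}, $A\triangle F$ is meager for some $(\sigma,\tau)_\xi$-closed $F$. Then $\inr_\tau(A)\subseteq\inr_\tau(F)\subseteq\cl_\tau(A)$, and sufficiency follows by regularity.

For necessity, by Lemma~\ref{L:bas}(i), it is enough to show that each $(\sigma,\tau)_\xi$-open set $O$, $\xi<\omega_1$, differs by a meager set from a $\Sg{\xi}$ set. This is clear for $\xi=0$. For $\xi>0$, Lemma~\ref{L:bas}(i) and the chain condition give a $\tau$-dense subset of $O$ of the form $\bigcup_n\inr_\tau(F_n)$, with $F_n$ closed in $(\sigma,\tau)_{\gamma_n}$ and $\gamma_n<\xi$. So $O\triangle\bigcup_nF_n$ is meager. Apply the inductive assumption to the sets $X\setminus F_n$.
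\end{proof}

\section{Exact bounds for approximations of equivalence relations}\label{S:eqr}

Let $E$ be an equivalence relation on $X$, and let $(\tau_\xi)_\xi$ be a filtration from $\sigma$ to $\tau$. As in \cite{So1}, put
\[
xE_\xi y\ \hbox{ if and only if }\ \cl_{\tau_\xi}([x]_E)=\cl_{\tau_\xi}([y]_E).
\]
Call a set {\bf $\xi$-thick} if none of its non-empty relatively $\tau_\xi$-open subsets is in the family $\mathcal N_\xi$ from Section~\ref{S:slf}.

\begin{theorem}\label{T:eq}
Assume $\sigma$ is completely metrizable. Let $\xi<\omega_1$, and let $(\tau_\gamma)_{\gamma\leq\xi}$ be a filtration from $\sigma$ to $\tau$. Suppose that $[x]_E$ and $[y]_E$ are $\xi$-thick and $\Pg{\xi+1}$. Then $xE_\xi y$ implies $xEy$. If $\xi$ is a limit ordinal, it is enough that $xE_\gamma y$ for all $\gamma<\xi$.
\end{theorem}

\begin{remark}
{\bf 1.} If $\tau$ is Baire, then $\tau$-open sets are $\xi$-thick. Sets that are $(\xi+1)$-solid in the sense of \cite{So1} are also $\xi$-thick, because the sets generating $\mathcal N_\xi$ are $\tau_\xi$-closed and have empty $\tau_{\xi+1}$-interior. So Theorem~\ref{T:eq} implies \cite[Theorem~5.1 and Corollary~5.3]{So1} with $\Pg{\xi}$ replaced by $\Pg{\xi+1}$, and with complete metrizability assumed only for $\sigma$.

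{\bf 2.} At a countable limit ordinal $\lambda$, the gain is larger. For $\tau$ Baire and $\tau$-open classes, we get $E=\bigcap_{\xi<\lambda}E_\xi$ for classes in ${\mathbf\Pi}^0_{\lambda+1}$, instead of $\bigcup_{\xi<\lambda}\Pg{\xi}$.

{\bf 3.} For isomorphism of countable structures, an analogous fact is familiar from the theory of Scott sentences; see \cite{Mo}.
\end{remark}

The class in Theorem~\ref{T:eq} is the exact one.

\begin{theorem}\label{T:eqc}
Let $\sigma\subseteq\tau$ be Polish, let the equivalence classes of $E$ be $\tau$-open, and let $\xi<\omega_1$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every equivalence class of $E$ is $\Pg{\xi+1}$.
\item[(ii)] For each $\tau$-closed set $Y$ and all $x,y\in Y$, if $\cl^Y_\xi([x]_E\cap Y)=\cl^Y_\xi([y]_E\cap Y)$, then $xEy$.
\end{enumerate}
\end{theorem}

We need a standard change of topology, compare \cite[Theorem~22.18]{Ke}, but without separability. Call a topology {\bf $\xi$-good} if it is completely metrizable and is generated by $\sigma$ together with countably many $\Sg{\xi}$ sets. Each open set of such a topology is a countable union of intersections of a $\sigma$-open set with a $\Sg{\xi}$ set, so it is $\Sg{\xi}$.

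\begin{lemma}\label{L:good}
If $\sigma$ is completely metrizable, then each countable family of $\Sg{\xi}$ sets is included in a $\xi$-good topology.
\end{lemma}

\begin{proof}
The join of countably many $\xi$-good topologies is $\xi$-good, as it is the topology of the diagonal in their product, and the diagonal is closed. We argue by induction on $\xi$, the case $\xi=0$ being trivial. For $\xi>0$, it now suffices to make one set $P\in\Pg{\gamma}$, $\gamma<\xi$, open. By induction, $P$ is closed in some $\gamma$-good topology. Adjoining $P$ to it gives the sum of a closed and an open subspace, which is $\xi$-good.
\end{proof}

\begin{lemma}\label{L:meet}
Assume $\sigma$ is completely metrizable. Let $Y\subseteq X$, and let $(\tau_\gamma)_{\gamma\leq\xi}$ be a filtration from $\sigma|Y$ to $\tau|Y$. Let $C,D\subseteq X$ be $\Pg{\xi+1}$ in $X$. If $C\cap Y$ and $D\cap Y$ are non-empty, $\xi$-thick, and have the same $\tau_\xi$-closure, then $C\cap D\neq\emptyset$.
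\end{lemma}

\begin{proof}
Let $K$ be the common closure. For a $\Sg{\xi}$ set $S\subseteq X$, Lemma~\ref{L:app} gives a $\tau_\xi$-open set $O_S$ with $(S\cap Y)\triangle O_S\in\mathcal N_\xi$. By thickness, for any choice of $O_S$,
\begin{equation}\label{E:null}
S\cap C\cap Y\in\mathcal N_\xi\iff O_S\cap K=\emptyset\iff S\cap D\cap Y\in\mathcal N_\xi.
\end{equation}
Call $S$ {\bf null} if these conditions hold. Countable unions and $\Sg{\xi}$ subsets of null sets are null, and $X$ is not null.

Write $C=\bigcap_kC_k$ and $D=\bigcap_kD_k$ with $C_k,D_k\in\Sg{\xi}$. Let $\sigma'$ be a $\xi$-good topology containing all $C_k$ and $D_k$. It has a basis of sets $W\cap G$, where $W\in\sigma$ and $G$ ranges over a countable family $\mathcal G\subseteq\Sg{\xi}$.

For $G\in\mathcal G$, let $W_G$ be the union of all $W\in\sigma$ for which $W\cap G$ is null. For every $W\in\sigma$, the set $W\cap O_G$ can serve as $O_{W\cap G}$. So the middle condition in \eqref{E:null} shows that $W_G\cap G$ is null. Thus $N=\bigcup_{G\in\mathcal G}(W_G\cap G)$ is the largest null $\sigma'$-open set, and $L=X\setminus N$ is non-empty and $\sigma'$-closed.

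If a $\sigma'$-open set $S$ misses $C_k\cap L$, then $S\cap C\subseteq N$. So $S$ is null, and it misses $L$. Therefore $C_k\cap L$ is $\sigma'$-dense in $L$, and likewise so is $D_k\cap L$. By the Baire category theorem for $\sigma'|L$, we get $C\cap D\cap L\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:eq}]
The first assertion is Lemma~\ref{L:meet} with $Y=X$. If $\xi$ is a limit ordinal, replace $\tau_\xi$ by the topology generated by $\bigcup_{\gamma<\xi}\tau_\gamma$. The sequence remains a filtration, and the two classes remain $\xi$-thick. The new $\tau_\xi$-closure of a set is the intersection of its $\tau_\gamma$-closures, $\gamma<\xi$, so the first assertion applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:eqc}]
The traces of the classes on a $\tau$-closed set $Y$ are open in the Baire topology $\tau|Y$, hence $\xi$-thick. So (i) implies (ii) by Lemma~\ref{L:meet}.

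Assume that a class $C$ is not $\Pg{\xi+1}$. All classes are $\tau$-clopen, so Theorem~\ref{T:dich} applies to $C$, $X\setminus C$, and $\xi+1$. We get a $\tau$-closed set $Y$ that meets a class $D\neq C$ and in which $C\cap Y$ is $(\sigma,\tau)^Y_{\xi+1}$-dense. Put
\[
U=D\cap Y,\quad O=\inr^Y(\cl^Y_\xi(U)),\quad V=C\cap O.
\]
Clearly $V\subseteq\cl^Y_\xi(U)$. Since $O$ is $(\sigma,\tau)^Y_{\xi+1}$-open,
\[
U\subseteq O\subseteq\cl^Y_{\xi+1}(V)\subseteq\cl^Y_\xi(V).
\]
In particular, $V\neq\emptyset$.

Let $Z=\cl_\tau(U\cup V)$. The set $U\cup V$ is relatively $\tau$-open in both $Y$ and $Z$. By Lemma~\ref{L:bas}(iii), the topologies $(\sigma,\tau)^Y_\xi$ and $(\sigma,\tau)^Z_\xi$ agree on it, so $\cl^Z_\xi(U)=\cl^Z_\xi(V)$. Finally, $U$ is $\tau$-dense in $D\cap Z$, and $V$ is $\tau$-dense in $C\cap Z$. Hence $\cl^Z_\xi(D\cap Z)=\cl^Z_\xi(C\cap Z)$, and (ii) fails for $Z$.
\end{proof}

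\end{document}
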